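\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}

\title[Greedy words and proper affine actions]{Greedy words and proper affine actions\\ of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

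\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Danciger, Gu\'eritaud and Kassel that a right-angled Coxeter group with $k$ generators acts properly by affine transformations on $\RR^{k(k-1)/2}$.
Each group element is spelled by repeatedly lowering the largest coordinate of a vector, and properness follows from a telescoping sum along this word, with an explicit linear bound.
The same sum also yields their proper actions on $\OO(p,q+1)$ by right-and-left multiplication.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By Bieberbach's work on crystallographic groups, a discrete group of Euclidean isometries is virtually abelian.
For affine transformations, Auslander's conjecture \cite{aus64} predicts that a group acting properly and cocompactly on $\RR^n$ is at least virtually solvable.
Milnor \cite{mil77} asked whether this might hold even without cocompactness.
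Margulis \cite{mar83} showed that it does not, by making nonabelian free groups act properly on~$\RR^3$.
His examples were given fundamental domains by Drumm \cite{dru92}, and higher-dimensional analogues by Abels--Margulis--Soifer \cite{ams02} and Smilga \cite{smi16}.
We refer to \cite{ddgs} for a survey.

\subsection{Proper affine actions beyond free groups}

Danciger, Gu\'eritaud and Kassel greatly enlarged the supply of examples with the following result.

\begin{theorem}[{\cite[Th.\,1.1]{dgk}}] \label{thm:main}
Let $\Gamma$ be a right-angled Coxeter group with $k$ generators.
Then $\Gamma$ has a properly discontinuous action on $\RR^{k(k-1)/2}$ by affine transformations.
\end{theorem}

As they explain, it then follows from \cite{dj00,hw08} that right-angled Artin groups, and more generally virtually special groups, act properly on affine spaces.
For surface groups, further actions have since been found by Bridgeman--Canary--Sambarino \cite{bcs} using bending.
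For general right-angled Coxeter groups, the only proof of Theorem~\ref{thm:main} known to us is the original one.

The purpose of this paper is to give a simpler proof.
It occupies Sections \ref{sec:prelim} and~\ref{sec:greedy}, and relies on no outside result.

Let $\gamma_1,\dots,\gamma_k$ be the generators, and write $i\sim l$ when $\gamma_i\gamma_l$ has infinite order in the Coxeter presentation.
Fix a real number $c>2$; for Theorem~\ref{thm:main} one may take $c=3$ throughout.
Let $s_i$ be the linear involution of $\RR^k$ which changes only the $i$-th coordinate, by the rule
\begin{equation} \label{eqn:move}
(s_ix)_i = c\sum_{l\sim i}x_l - x_i .
\end{equation}
The space $\cA$ of skew-symmetric bilinear forms on $\RR^k$ has dimension $k(k-1)/2$.
We give it the norm $\Vert\omega\Vert=\max_{i,l}|\omega(e_i,e_l)|$, where $(e_i)$ is the standard basis, and we let the generators act on it by
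\begin{equation} \label{eqn:action}
(\gamma_i\bullet\omega)(x,y) = \omega(s_ix,s_iy) + (s_ix)_i\,y_i - x_i\,(s_iy)_i .
\end{equation}
Central generators only contribute a finite direct factor to~$\Gamma$, so Theorem~\ref{thm:main} reduces to the following estimate, in which $|\gamma|$ denotes word length.

\begin{theorem} \label{thm:estimate}
Suppose that every index $i$ satisfies $i\sim l$ for some~$l$.
Then \eqref{eqn:action} defines an affine action of $\Gamma$ on~$\cA$, and for all $\gamma\in\Gamma$ and $\omega\in\cA$,
$$\Vert\omega\Vert+\Vert\gamma\bullet\omega\Vert \ \geq\ \frac{(c-2)\log(c-1)}{c\,k^3}\;|\gamma| .$$
\end{theorem}

\subsection{An outline: properness from a greedy word} \label{subsec:outline}

The $s_i$ define a linear action of $\Gamma$ on $\RR^k$ preserving a symmetric bilinear form~$B$.
Let $\one=(1,\dots,1)$ and $L(\gamma)=B(\one,\gamma\one)$.
We compare two estimates for
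$$(\gamma\bullet\omega)(\one,\gamma\one)-\omega(\gamma^{-1}\one,\one).$$
On the one hand, this number is at most a constant times $(\Vert\omega\Vert+\Vert\gamma\bullet\omega\Vert)\,L(\gamma)$.
On the other hand, any reduced word for $\gamma$ carries the pair $(x,y)=(\one,\gamma\one)$ to $(\gamma^{-1}\one,\one)$, one letter at a time, with $x$ increasing and $y$ decreasing.
Our number is then a sum of positive terms, one for each letter.
The main idea is to choose the word which always lowers the \emph{largest} coordinate of~$y$.
Since $B(x,y)=L(\gamma)$ at every step, each term is then at least a constant times $L(\gamma)$ times the increase of $\log\Vert x\Vert_1$.
These increases telescope, and the factor $L(\gamma)$ cancels.

The proof in \cite{dgk} is geometric.
It uses Vinberg's theory \cite{vin71} to build an invariant properly convex domain in the pseudo-Riemannian hyperbolic space $\HH^{p,q}$.
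On this domain it constructs an equivariant vector field, shown to contract spacelike distances by an estimate on Hilbert metrics.
It then proves that orbits escape in spacelike directions, and concludes with an equivariant coarse projection.
The greedy word replaces all of these steps.
In return, we obtain neither the general contraction criteria of \cite{dgk} nor its low-dimensional examples \cite[Prop.\,1.6 \& 1.8]{dgk}.

What is new here is the properness argument, not the action.
The representations \eqref{eqn:move} are the deformations of the Tits representation used in \cite{dgk} (see also \cite{kra94}), and \eqref{eqn:action} is the affine action of \cite{dgk} in convenient coordinates, as we check in Section~\ref{subsec:g}.
Up to normalization, $L(\gamma)$ is the hyperbolic cosine of the pseudo-distance considered there.
Detecting properness through the sign and growth of a scalar extracted from the translational part is Margulis's idea \cite{mar83}, and the link with derivatives of lengths is due to Goldman--Margulis \cite{gm00}.
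Finally, Lemma~\ref{lem:moves}.(1) is a quantitative, right-angled form of the classical positivity of the Tits representation, phrased in the style of Mozes's numbers game \cite{moz90}, \cite[Ch.\,4]{bb05}.

\subsection{Proper actions on Lie algebras and Lie groups}

In \cite{dgk}, Theorem~\ref{thm:main} is derived from a more precise statement about $\oo(p,q+1)$, which has a companion for the group $\OO(p,q+1)$.
Our method recovers both.

\begin{theorem}[{\cite[Th.\,1.5 \& 1.7]{dgk}}] \label{thm:Lie}
Let $\Gamma$ be an irreducible right-angled Coxeter group with $k$ generators.
One can find $p,q\in\NN$ with $p+q+1=k$, a nonempty open interval~$I$, and faithful discrete representations $\sigma_c:\Gamma\to G=\OO(p,q+1)$ depending smoothly on $c\in I$, with the following properties.
\begin{enumerate}
\item For each $c\in I$, the affine action
$\gamma\bullet Y=\Ad(\sigma_c(\gamma))Y+\big(\frac{\D}{\D c}\sigma_c(\gamma)\big)\sigma_c(\gamma)^{-1}$
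on $\g=\oo(p,q+1)$ is properly discontinuous.
\item For $c\neq c'$ in $I$, the action $\gamma\bullet g=\sigma_{c'}(\gamma)\,g\,\sigma_c(\gamma)^{-1}$ on $G$ is properly discontinuous.
\end{enumerate}
\end{theorem}

The original proof of~(2) passes through strong irreducibility and through results of Abels--Margulis--Soifer and Benoist on proximal elements.
Here it comes from differentiating $L(\gamma)$ with respect to~$c$.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} sets up the linear and affine actions.
Section~\ref{sec:greedy} introduces greedy words and proves Theorems \ref{thm:estimate} and~\ref{thm:main}.
Section~\ref{sec:Lie}, which is not needed for these, proves Theorem~\ref{thm:Lie}.

\section{Notation and reminders} \label{sec:prelim}

In this section we check that \eqref{eqn:move} and \eqref{eqn:action} define actions of~$\Gamma$.

\subsection{Basic setting}

The group $\Gamma$ is generated by $\gamma_1,\dots,\gamma_k$, subject to the relations $\gamma_i^2=1$ for all~$i$, and $\gamma_i\gamma_l=\gamma_l\gamma_i$ for certain pairs $i\neq l$.
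Two distinct indices for which no such relation is imposed are called \emph{neighbors}; this is the relation $i\sim l$ above.
Let $N$ be the symmetric matrix with $N_{i,l}=1$ if $i\sim l$, and $N_{i,l}=0$ otherwise.
A word in the generators is \emph{reduced} if no shorter word represents the same element.
Except in Section~\ref{subsec:proof-main}, we assume that
\begin{equation} \label{eqn:standing}
\text{every index has at least one neighbor.}
\end{equation}
Inequalities between vectors are meant coordinatewise, and $\Vert\cdot\Vert_1$, $\Vert\cdot\Vert_\infty$ are the usual norms on~$\RR^k$.

\subsection{The linear action}

For $c>2$, consider the symmetric bilinear form
$$B(x,y)=x^{T}(cN-2\,\Id)\,y ,$$
which may be degenerate.
Formula \eqref{eqn:move} reads $s_ix=x+B(x,e_i)\,e_i$.
As $B(e_i,e_i)=-2$, the map $s_i$ is an involution preserving~$B$.
If $i\neq l$ are not neighbors, then $B(e_i,e_l)=0$, so $s_i$ and $s_l$ commute.
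Hence $\gamma_i\mapsto s_i$ defines a representation $\rho_c:\Gamma\to\GL(k,\RR)$ preserving~$B$.
We abbreviate $\rho_c(\gamma)x$ to~$\gamma x$.

For all vectors $x,y\geq 0$ we have
\begin{equation} \label{eqn:B-bounds}
B(x,y)\leq ck\,\Vert x\Vert_1\Vert y\Vert_\infty
\qquad\text{and}\qquad
B(\one,y)\geq (c-2)\,\Vert y\Vert_1 .
\end{equation}
The first inequality holds because $(Ny)_i\leq k\Vert y\Vert_\infty$, and the second because $N\one\geq\one$ by~\eqref{eqn:standing}.

\subsection{The affine action} \label{subsec:affine}

We write \eqref{eqn:action} as
$$(\gamma_i\bullet\omega)(x,y)=\omega(s_ix,s_iy)+\theta_i(x,y),
\qquad \theta_i(x,y):=(s_ix)_i\,y_i-x_i\,(s_iy)_i .$$
The bilinear form $\theta_i$ is skew-symmetric, and $\theta_i(s_ix,s_iy)=-\theta_i(x,y)$.
Thus $\gamma_i$ acts on $\cA$ as an affine involution.
Moreover, $\theta_i$ involves only the coordinates at $i$ and at its neighbors.
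So if $i\neq l$ are not neighbors, then $\theta_i$ is $s_l$-invariant and $\theta_l$ is $s_i$-invariant, whence
$$\big(\gamma_i\bullet(\gamma_l\bullet\omega)\big)(x,y)=\omega(s_ls_ix,s_ls_iy)+\theta_l(x,y)+\theta_i(x,y).$$
This is symmetric in $i$ and~$l$.
Therefore \eqref{eqn:action} defines an affine action of $\Gamma$ on~$\cA$.

\section{Greedy words and properness} \label{sec:greedy}

In this section we prove Theorems \ref{thm:estimate} and~\ref{thm:main}.

\subsection{A preliminary lemma: reduced words increase coordinates}

We refer to an application of $s_i$ as a \emph{move at~$i$}.

\begin{lemma} \label{lem:moves}
Take a reduced word for $\gamma\in\Gamma$, and pass from $\one$ to $\gamma\one$ by applying its letters from right to left.
\begin{enumerate}
\item Each move, say at~$i$, multiplies the $i$-th coordinate by at least $c-1>1$, and makes it strictly larger than the coordinate at any neighbor of~$i$.
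\item If $\gamma\neq 1$ and $(\gamma\one)_i$ is a largest coordinate of $\gamma\one$, then $|\gamma_i\gamma|=|\gamma|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a move at~$i$, applied to a vector~$z$, and assume the statement for all earlier moves.
Then no coordinate has decreased so far, and $z\geq\one$.
Let $m=\max_{l\sim i}z_l$.
We claim that $z_i\leq m$.
If this is the first move at~$i$, then $z_i=1\leq m$.
Otherwise, since the previous move at $i$ there has been a move at some neighbor~$l$, for if not, two letters $\gamma_i$ of the word would cancel.
Just after that move, the $l$-th coordinate exceeded the $i$-th.
Since then the former has not decreased and the latter has not changed, which proves the claim.
Now $(s_iz)_i\geq cm-z_i\geq(c-1)\,m$, and both assertions follow.

(2) By (1) we have $(\gamma\one)_i>1$, so there has been a move at~$i$.
If the last such move were followed by a move at a neighbor~$l$, then as above we would have $(\gamma\one)_l>(\gamma\one)_i$, contrary to maximality.
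Hence the leftmost $\gamma_i$ in the word commutes with all letters to its left, and it cancels in $\gamma_i\gamma$.
\end{proof}

By Lemma~\ref{lem:moves}.(1), we have $\gamma\one\geq\one$, and the product of the coordinates of $\gamma\one$ is at least $(c-1)^{|\gamma|}$.
The inequality of arithmetic and geometric means gives
\begin{equation} \label{eqn:growth}
\Vert\gamma\one\Vert_1\geq k\,(c-1)^{|\gamma|/k} .
\end{equation}
Set $L(\gamma):=B(\one,\gamma\one)=B(\one,\gamma^{-1}\one)$.
By \eqref{eqn:B-bounds},
\begin{equation} \label{eqn:L}
L(\gamma)\geq(c-2)\max\big(\Vert\gamma\one\Vert_1,\Vert\gamma^{-1}\one\Vert_1\big)>0 .
\end{equation}

\subsection{The greedy word} \label{subsec:greedy}

Let $\gamma\in\Gamma$ have length~$n$.
Start from the pair of vectors $(x^0,y^0)=(\one,\gamma\one)$.
For $j=1,\dots,n$, choose an index $i_j$ at which $y^{j-1}$ has a largest coordinate, and set
$$(x^j,y^j):=(s_{i_j}x^{j-1},\,s_{i_j}y^{j-1}).$$
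By Lemma~\ref{lem:moves}.(2) and induction, $\gamma_{i_j}\cdots\gamma_{i_1}\gamma$ has length $n-j$.
Thus $\gamma=\gamma_{i_1}\cdots\gamma_{i_n}$.
We call this reduced word a \emph{greedy word} for~$\gamma$.
We have
$$x^j=\gamma_{i_j}\cdots\gamma_{i_1}\one,\qquad y^j=\gamma_{i_{j+1}}\cdots\gamma_{i_n}\one,$$
and in particular $(x^n,y^n)=(\gamma^{-1}\one,\one)$.
Lemma~\ref{lem:moves}.(1), applied to the word and to its reverse, gives
\begin{equation} \label{eqn:monotone}
\one=x^0\leq x^1\leq\dots\leq x^n
\qquad\text{and}\qquad
y^0\geq y^1\geq\dots\geq y^n=\one .
\end{equation}
Here is the key estimate.

\begin{proposition} \label{prop:key}
Let $\kappa(c):=\log(c-1)/(ck^2)$.
Along a greedy word for~$\gamma$,
$$S:=\sum_{j=1}^n\big(x^j_{i_j}-x^{j-1}_{i_j}\big)\,y^{j-1}_{i_j}\ \geq\ \kappa(c)\,|\gamma|\,L(\gamma).$$
\end{proposition}

\begin{proof}
Let $a_j=\Vert x^j\Vert_1$, so that $x^j_{i_j}-x^{j-1}_{i_j}=a_j-a_{j-1}\geq 0$.
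By invariance of~$B$, by \eqref{eqn:B-bounds}, and by the choice of~$i_j$,
$$L(\gamma)=B(x^{j-1},y^{j-1})\leq ck\,a_{j-1}\,y^{j-1}_{i_j}.$$
Using $t-1\geq\log t$, we deduce
$$S\ \geq\ \frac{L(\gamma)}{ck}\sum_{j=1}^n\frac{a_j-a_{j-1}}{a_{j-1}}\ \geq\ \frac{L(\gamma)}{ck}\,\log\frac{a_n}{a_0}.$$
Finally, $a_n/a_0\geq(c-1)^{n/k}$ by \eqref{eqn:growth} applied to~$\gamma^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:estimate}}

The action was constructed in Section~\ref{subsec:affine}.
Let $\gamma\in\Gamma$ and $\omega\in\cA$.
Apply \eqref{eqn:action} once for each letter of a greedy word for~$\gamma$, from left to right.
Since $y^j\leq y^{j-1}$ and $x^{j-1}\geq 0$ by \eqref{eqn:monotone}, we get
$$(\gamma\bullet\omega)(\one,\gamma\one)-\omega(\gamma^{-1}\one,\one)
=\sum_{j=1}^n\big(x^j_{i_j}\,y^{j-1}_{i_j}-x^{j-1}_{i_j}\,y^j_{i_j}\big)\ \geq\ S .$$
Any $\eta\in\cA$ satisfies $|\eta(x,y)|\leq\Vert\eta\Vert\,\Vert x\Vert_1\Vert y\Vert_1$.
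Hence \eqref{eqn:L} and Proposition~\ref{prop:key} yield
$$\big(\Vert\gamma\bullet\omega\Vert+\Vert\omega\Vert\big)\,\frac{k\,L(\gamma)}{c-2}\ \geq\ S\ \geq\ \kappa(c)\,|\gamma|\,L(\gamma).$$
Dividing by $kL(\gamma)/(c-2)$ gives the result. \qed

\subsection{Proof of Theorem~\ref{thm:main}} \label{subsec:proof-main}

Suppose first that \eqref{eqn:standing} holds.
By Theorem~\ref{thm:estimate}, if $\omega$ and $\gamma\bullet\omega$ both lie in a given compact subset of $\cA\simeq\RR^{k(k-1)/2}$, then $|\gamma|$ is bounded.
Only finitely many $\gamma$ have bounded length, so the action is properly discontinuous.

In general, let $r$ be the number of indices without neighbors.
Then $\Gamma=\Gamma'\times(\ZZ/2\ZZ)^r$, where $\Gamma'$ is a right-angled Coxeter group with $k'=k-r$ generators which is trivial or satisfies \eqref{eqn:standing}.
Let $\Gamma$ act on $\RR^{k'(k'-1)/2}$ through~$\Gamma'$, and trivially on the remaining coordinates of $\RR^{k(k-1)/2}$.
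This action is properly discontinuous because $(\ZZ/2\ZZ)^r$ is finite. \qed

\begin{remark}
The action of $\Gamma'$ is faithful: take $\omega=0$ in Theorem~\ref{thm:estimate}.
For $k\geq 3$ there are $rk'+r(r-1)/2\geq r$ remaining coordinates.
Letting each of the $r$ central generators change the sign of a different one makes the action of all of $\Gamma$ faithful, and keeps it proper.
For $c=3$, all these affine maps have integer coefficients.
\end{remark}

\section{Proper actions on $\oo(p,q+1)$ and $\OO(p,q+1)$} \label{sec:Lie}

In this section we prove Theorem~\ref{thm:Lie}.
For $k=1$ the group is finite, and the constant path $\sigma_c(\gamma_1)=-1\in\OO(0,1)$ will do.
For $k\geq 2$, irreducibility implies \eqref{eqn:standing}, which is all that we shall use.
We now let $c$ vary, adding it as a subscript where necessary.
A dot denotes $\D/\D c$; thus by \eqref{eqn:move},
\begin{equation} \label{eqn:sdot}
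\dot s_i\,y=(Ny)_i\,e_i .
\end{equation}

\subsection{The path of representations}

Write $N=U^T\mathrm{diag}(\lambda_i)\,U$ with $U$ orthogonal.
Let $I\subset(2,+\infty)$ be any nonempty open interval on which none of the numbers $2-c\lambda_i$ vanishes.
Their signs are constant on~$I$, and at least one is negative since $B(\one,\one)>0$.
Order them so that the first $p$ are positive and the last $q+1$ negative.
Then
$$\iota_c:=\mathrm{diag}\big(\sqrt{|2-c\lambda_i|}\big)\,U$$
carries $-B_c$ to the standard form of signature $(p,q+1)$.
Therefore $\sigma_c:=\iota_c\,\rho_c\,\iota_c^{-1}$ is a smooth path of representations into $G=\OO(p,q+1)$.
They are faithful and discrete by~\eqref{eqn:growth}.
These are the representations of \cite[\S\,6]{dgk}, whose parameter is $t=-c/2$.

\subsection{Properness for the actions on $\g$} \label{subsec:g}

We prove Theorem~\ref{thm:Lie}.(1) by identifying the action with~\eqref{eqn:action}.
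Fix $c\in I$.
To $Y\in\g$ we associate the matrix $X=\iota^{-1}Y\iota-\iota^{-1}\dot\iota$ and the skew-symmetric form
$$\omega_Y(x,y):=\frac c2\,\big(B(x,Xy)-B(y,Xx)\big).$$
The map $Y\mapsto\omega_Y$ is an affine isomorphism from $\g$ to~$\cA$, because $B$ is nondegenerate and $\iota^{-1}\g\,\iota$ is the space of $B$-skew endomorphisms.
Differentiating $\sigma=\iota\rho\iota^{-1}$ gives
$$\iota^{-1}\,(\dot\sigma\sigma^{-1})\,\iota=\dot\rho\rho^{-1}+\iota^{-1}\dot\iota-\rho\,(\iota^{-1}\dot\iota)\,\rho^{-1}.$$
So replacing $Y$ by $\gamma_i\bullet Y$ replaces $X$ by $s_iXs_i+\dot s_is_i$.
The first summand contributes $\omega_Y(s_ix,s_iy)$ to the form.
By \eqref{eqn:sdot} we have $\dot s_is_iy=(Ny)_i\,e_i$, so the second contributes
$$\frac c2\big(B(x,e_i)(Ny)_i-B(y,e_i)(Nx)_i\big)=c\,\big((Nx)_i\,y_i-x_i\,(Ny)_i\big)=\theta_i(x,y).$$
Thus $\omega_{\gamma_i\bullet Y}=\gamma_i\bullet\omega_Y$ for all~$i$, and Theorem~\ref{thm:estimate} applies. \qed

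\subsection{Properness for the actions on $G$}

The next lemma shows that the matrices $\rho_c(\gamma)$ grow uniformly with~$c$.

\begin{lemma} \label{lem:L}
For each $c>2$ there is a constant $C_c$ such that for all $\gamma\in\Gamma$,
$$\frac{\D}{\D c}\log L_c(\gamma)\geq\frac{\kappa(c)}{c}\,|\gamma|
\qquad\text{and}\qquad
\max_i\Vert\rho_c(\gamma)e_i\Vert_1\leq C_c\,L_c(\gamma).$$
\end{lemma}

\begin{proof}
Choose a word for $\gamma$ which is greedy at the given value of~$c$.
The identity $L(\gamma)=B(\one,s_{i_1}\cdots s_{i_n}\one)$ holds for all values of the parameter, so we may differentiate it.
By \eqref{eqn:sdot} and the invariance of~$B$,
$$\dot L(\gamma)=\one^TN\,\gamma\one+\sum_{j=1}^nB(x^{j-1},e_{i_j})\,(Ny^j)_{i_j}.$$
The first term is nonnegative.
By \eqref{eqn:move}, we have $B(x^{j-1},e_{i_j})=x^j_{i_j}-x^{j-1}_{i_j}\geq 0$ and $c\,(Ny^j)_{i_j}=y^{j-1}_{i_j}+y^j_{i_j}\geq y^{j-1}_{i_j}$.
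Hence $c\,\dot L(\gamma)\geq S$, and Proposition~\ref{prop:key} gives the first inequality.

For the second, note that $\gamma\gamma_i\one-\gamma\one=B(\one,e_i)\,\gamma e_i$ with $B(\one,e_i)\geq c-2$.
Therefore \eqref{eqn:L} gives $(c-2)^2\,\Vert\gamma e_i\Vert_1\leq L(\gamma\gamma_i)+L(\gamma)$.
Since $\Vert s_i\one\Vert_\infty\leq ck$, we also have, by \eqref{eqn:B-bounds} and \eqref{eqn:L},
\[
L(\gamma\gamma_i)=B(\gamma^{-1}\one,s_i\one)\leq c^2k^2\,\Vert\gamma^{-1}\one\Vert_1\leq\frac{c^2k^2}{c-2}\,L(\gamma). \qedhere
\]
\end{proof}

We conclude by the elementary direction of the properness criterion of Benoist \cite{ben96} and Kobayashi \cite{kob96}, which we spell out.

\begin{proof}[Proof of Theorem~\ref{thm:Lie}.(2)]
The map $g\mapsto g^{-1}$ exchanges the roles of $c$ and~$c'$, so we may assume $c<c'$.
Let $K\subset G$ be compact, and suppose that $\sigma_{c'}(\gamma)\,g\,\sigma_c(\gamma)^{-1}=g'$ with $g,g'\in K$.
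Then
$$\rho_{c'}(\gamma)=(\iota_{c'}^{-1}g'\iota_c)\,\rho_c(\gamma)\,(\iota_c^{-1}g^{-1}\iota_{c'}),$$
where the outer factors are bounded.
As $L_{c'}(\gamma)$ is a fixed linear function of the matrix $\rho_{c'}(\gamma)$, the second inequality of Lemma~\ref{lem:L} gives $L_{c'}(\gamma)\leq C\,L_c(\gamma)$, with $C>0$ independent of~$\gamma$.
Integrating the first inequality, we obtain
$$|\gamma|\int_c^{c'}\frac{\kappa(b)}{b}\,\D b\ \leq\ \log\frac{L_{c'}(\gamma)}{L_c(\gamma)}\ \leq\ \log C .$$
The integral is positive, so only finitely many $\gamma$ can occur.
\end{proof}

\end{document}
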